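\documentclass[12pt,reqno]{amsart}
\usepackage[OT2,T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Pg}{\Pi^{\mathrm{geo}}}
\newcommand{\ad}{\mathrm{ad}^0}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
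\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\diag}{diag}

\title{Tate--Shafarevich Groups and Mestre's Hyperelliptic Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every prime $p\geq5$ and every $k\geq 1$, we produce a geometrically simple modular abelian variety over $\Q$, with Galois image $\GL_2(\Z_p)$ at a prime above $p$, that has infinitely many quadratic twists with $(\Z/p^k\Z)^2$ as a direct summand of the Tate--Shafarevich group. The classes come from rational points on a congruent elliptic curve. We detect their non-triviality by a reciprocity law, which needs no information about ranks or $L$-values.
\end{abstract}

\maketitle

\section{Introduction}

In 1951, Selmer showed that the cubic curve
\begin{equation}
3x^3+4y^3+5z^3=0
\end{equation}
has points over every completion of $\Q$, but none over $\Q$. It therefore represents an element of order $3$ in the Tate--Shafarevich group $\Sha$ of its Jacobian. Elements of any given order are now expected to be common. Bhargava, Klagsbrun, Lemke Oliver and Shnidman \cite{BKLS} conjecture that for every abelian variety $A$ and every prime $p$, a positive proportion of the quadratic twists $A^d$ satisfy $\Sha(A^d)[p]\neq0$.

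Moonshine in weight $\frac32$ leads to the same question. Following the work of Duncan, Mertens and Ono \cite{DMO} on the O'Nan group, Khaqan \cite{Kh} related congruences for graded traces of Thompson's group to the twists of the elliptic curves $E$ of conductors $14$ and $19$, at the primes $7$ and $19$ respectively. Such a congruence can show that a Selmer group is non-zero. To obtain an element of $\Sha$ one must also assume that $L(E^d,1)\neq0$, and the criteria do not say whether both conditions hold infinitely often.

For odd $p$, the standard way to produce infinite families goes back to Cassels and uses an isogeny of degree divisible by $p$ (see \cite{BO,BKLS}). Shnidman and Weiss \cite{SW} applied it to Eisenstein quotients of modular Jacobians, and found for each $p$ a geometrically simple abelian variety with infinitely many twists satisfying $\Sha[p]\neq0$. These arguments need a reducible residual representation.

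In the irreducible case one has the visibility method of Cremona and Mazur \cite{CM} and Agashe and Stein \cite{AS}. It turns rational points on one abelian variety into Selmer classes of a congruent one. These classes are non-zero in $\Sha$ if the second variety has smaller rank, but that is hard to check along the thin set of twists where the points exist. Shiga \cite{Sh} recently obtained an infinite family in this way for $p=3$, assuming Bunyakovsky's conjecture for a cubic polynomial.

In this paper we carry out the visibility method in infinite families without bounding any rank. Our first result applies to every prime $p\geq5$.

\begin{theorem}\label{thm:all}
Let $p\geq5$ be prime and let $k\geq1$. There is a geometrically simple modular abelian variety $A/\Q$, and a prime $\pp\mid p$ of its endomorphism ring with completion $\Z_p$, with the following properties.
\begin{enumerate}[$(a)$]
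\item The Galois action on the $\pp$-adic Tate module of $A$ has image $\GL_2(\Z_p)$.
\item The group $\Sha(A^d)$ has $(\Z/p^k\Z)^2$ as a direct summand of its $\pp$-primary part for $\gg X^{1/7}/(\log X)^2$ square-free integers $d$ with $|d|\leq X$.
\end{enumerate}
\end{theorem}

This follows from a theorem about the newforms obtained from an elliptic curve by raising the level. To state it, let $E/\Q$ be a semistable elliptic curve with conductor $N$ and minimal discriminant $\Delta$, and let $p\geq5$ be a prime. We assume the following.
\begin{enumerate}[(H1)]
\item The Galois action on $E[p]$ has image $\GL_2(\F_p)$.
\item We have $p\nmid\ord_\ell(\Delta)$ for every prime $\ell\mid N$.
\item The newform of $E$ is the only newform of weight $2$, trivial character and level dividing $N$ that has residual representation $E[p]$ at a prime above $p$.
\end{enumerate}
For a given $E$ these conditions exclude only finitely many $p$. For the curves of conductors $14$ and $19$ they hold for every $p\geq5$, including $p=7$ and $p=19$ (see Section \ref{sec:level}).

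As in the work of Bertolini and Darmon, we call a prime $v\nmid Np$ \emph{admissible} if
\begin{equation}
v\not\equiv\pm1\pmod p\qquad\text{and}\qquad a_v(E)\equiv\eta_v(v+1)\pmod p
\end{equation}
for a sign $\eta_v=\pm1$. Such primes have positive density. For a weight $2$ newform $f$ with trivial character, let $\OO_f$ be the ring of integers of its coefficient field, and let $A_f$ be any abelian variety in the associated isogeny class on which $\OO_f$ acts. If $f$ is not the newform of $E$ and $\pp\mid p$, the \emph{depth} of $(f,\pp)$ is the largest $n$ such that $a_\ell(f)\equiv a_\ell(E)\pmod{\pp^n}$ for all but finitely many primes $\ell$.

\begin{theorem}\label{thm:main}
Assume (H1)--(H3). There is a finite set $\Sigma$ of primes, depending only on $E$ and $p$, with the following property. Let $m>1$ be a product of distinct admissible primes outside $\Sigma$, let $f\in S_2(\Gamma_0(Nm))$ be a newform, and suppose that $(f,\pp)$ has depth $n\geq1$. Then
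\begin{equation}\label{eq:summand}
(\OO_f/\pp^n)^2\ \text{ is a direct summand of }\ \Sha(A_f^d)[\pp^\infty]
\end{equation}
for $\gg X^{1/7}/(\log X)^2$ square-free integers $d$ with $|d|\leq X$.
\end{theorem}

By Ribet's level raising theorem, such a pair $(f,\pp)$ exists for every admissible prime $m$. In the setting of \cite{Kh} we obtain the following consequence. Let $c(d)$ be the coefficient of $q^{|d|}$ in the weight $\frac32$ form $6(q^{-5}+85995q^3-565760q^4+\cdots)$, which is the graded dimension of Khaqan's Thompson modules.

\begin{corollary}\label{cor:Th}
Let $E$ have conductor $19$, let $p=19$, and let $(f,\pp)$ be as in Theorem \ref{thm:main}. There are infinitely many fundamental discriminants $d<0$ with $\left(\frac d{19}\right)=-1$ for which $c(d)\equiv0\pmod{19}$ and $\Sha(A_f^d)[\pp]\neq0$.
\end{corollary}

These results fall short of the conjecture in \cite{BKLS}. Our twists have density zero, we do not control the dimension of $A_f$, and the argument says nothing about $\Sha(E^d)$ itself. In particular, we do not decide whether infinitely many primes occur in the Tate--Shafarevich groups of elliptic curves over $\Q$ (see \cite{BC} for this question and its function field analogue).

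We now outline the proof of Theorem \ref{thm:main}. Mestre \cite{Me} found a family $E^{d(t)}$ of twists with two independent points. These give classes $\xi_1,\xi_2$ in the $\pp$-Selmer group of $A_f^{d(t)}$. The Galois representations of $f$ and $E$ first differ by a cocycle $\delta$, and this cocycle is ramified at some prime $v\mid m$. The Cassels--Tate pairing of our classes is then a triple product of $\delta$, $\xi_1$ and $\xi_2$.

The key point is that $\xi_1\cup\xi_2$, viewed with values in $\Sym^2E[p]$, is the coboundary of a single cochain $\kappa$ on the whole family. Hence the pairing is a sum of locally constant functions of $t$ over a fixed finite set of primes. The triple $(\xi_1,\xi_2,\kappa)$ defines a Heisenberg cover of Mestre's curve, and the term at $v$ records the central part of a Frobenius element in this cover. We can therefore change that term while keeping all the others fixed.

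Several ingredients have earlier sources. Morgan and Smith \cite{MS} studied how the Cassels--Tate pairing depends on the underlying extension of Galois modules, and Smith \cite{Sm} governed its variation at $p=2$ by Frobenius elements. The vanishing of $\xi_1\cup\xi_2$ is a cohomological form of the relations among zero-cycles given by hyperelliptic curves \cite{GL}, and $\kappa$ is closely related to Collino's cycles \cite{Co}. Pairing symmetric square classes against deformation classes is an idea of Flach \cite{Fl92}.

Section \ref{sec:back} collects the facts we need about Selmer groups and congruences. In Section \ref{sec:curve} we construct $\kappa$, and in Section \ref{sec:proof} we prove Theorem \ref{thm:main}. We deduce Theorem \ref{thm:all} and Corollary \ref{cor:Th} in Section \ref{sec:app}.

\section{Background and Notation}\label{sec:back}

We write $G_F$ for the absolute Galois group of a field $F$, and fix decomposition groups $G_\ell=G_{\Q_\ell}\subset G_\Q$. All cochains are continuous, and $\partial$ denotes the coboundary. Since $p$ is odd, the real place contributes nothing to the local conditions and sums of invariants below.

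We assume (H1)--(H3) throughout. We put $M=E[p]$ and $S=\Sym^2M$, and let $\ad$ be the module of trace zero endomorphisms of $M$. The Weil pairing gives a perfect equivariant pairing
\begin{equation}\label{eq:pair}
\ad\times S\to\F_p(1),\qquad (Y,\,e\cdot e')\mapsto\langle Ye,e'\rangle .
\end{equation}
By (H1), the $G_\Q$-modules $\ad$ and $S\cong\ad(1)$ are irreducible.

\subsection{Level Raising}\label{sec:level}
We first check the hypotheses for $N\in\{14,19\}$. The curves of these conductors have no rational isogeny of prime degree $p\geq5$, and the exponents in their minimal discriminants divide $18$. Thus (H2) holds. By the theory of the Tate curve, the irreducible image of Galois contains a transvection, and (H1) follows. Finally, (H3) holds because $S_2(\Gamma_0(N))$ has dimension one.

\begin{proposition}\label{prop:raise}
Let $m$ be a product of distinct admissible primes. If $m$ is prime, or if $p\nmid N$, there is a newform $f\in S_2(\Gamma_0(Nm))$ and a prime $\pp\mid p$ such that $(f,\pp)$ has positive depth.
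\end{proposition}

The first case is due to Ribet \cite{Ri90}; the level of his newform is divisible by $N$ because of (H2). The second is due to Diamond and Taylor \cite{DT} (see also \cite[Theorem 2.1]{Zh}).

Let $\OO$ be the ring of integers of a finite extension of $\Q_p$. A deformation of $M$ to a complete local $\OO$-algebra is \emph{minimal} if it has cyclotomic determinant, is unramified outside $Np$, is unipotent on inertia at the primes $\ell\neq p$ dividing $N$, and is flat at $p$ if $p\nmid N$ and ordinary at $p$ if $p\mid N$.

\begin{proposition}[Wiles, Taylor--Wiles]\label{prop:RT}
The universal minimal deformation ring is $\OO$, and the universal deformation is $T_pE\otimes\OO$.
\end{proposition}

\begin{proof}
By (H2), these are the deformations of type $\emptyset$ in \cite{DDT}. By \cite[Theorem 3.42]{DDT}, their universal ring is the Hecke algebra of the newforms of level dividing $N$ that lift $M$. This algebra is $\OO$ by (H3).
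\end{proof}

Now let $m>1$ be a product of distinct admissible primes, and let $(f,\pp)$ have level $Nm$ and depth $n\geq1$. Put $A=A_f$. Let $\OO$ be the completion of $\OO_f$ at $\pp$, with uniformizer $\varpi$ and residue field $\F$. Let $\rho$ be the representation of $G_\Q$ on $T=T_\pp A\cong\OO^2$, and let $\rho_E$ be the one on $T_pE\otimes\OO$.

A deformation of an absolutely irreducible representation is determined by its traces \cite{Ca}. We may therefore identify the $\OO$-modules $T$ and $T_pE\otimes\OO$ so that
\begin{equation}\label{eq:delta}
\rho(\sigma)\equiv(1+\varpi^n\delta(\sigma))\,\rho_E(\sigma)\pmod{\varpi^{n+1}} .
\end{equation}
Both determinants are cyclotomic, so $\delta$ is a cocycle with values in $\ad\otimes\F$.

\begin{lemma}\label{lem:ram}
The class of $\delta$ is ramified at some prime $v\mid m$.
\end{lemma}

\begin{proof}
Inertia at a prime $v\mid m$ acts trivially on $T_pE$. If the lemma were false, $\rho$ would therefore be unramified modulo $\varpi^{n+1}$ at every such prime. Since $f$ has square-free level and trivial character, $\rho$ satisfies the other conditions for minimality. Proposition \ref{prop:RT} would then give $\rho\cong\rho_E$ modulo $\varpi^{n+1}$, contrary to the definition of $n$.
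\end{proof}

\subsection{Selmer Groups}
Let $d$ be a non-zero element of $\Q$ or $\Q_\ell$, with quadratic character $\chi$. We identify $A^d[\pp^j]$ with $W_j:=(T/\varpi^j)\otimes\chi$. The determinant gives an equivariant pairing $W_j\times W_j\to(\OO/\varpi^j)(1)$, which we normalize to agree with the Weil pairing of $E$. Let
\begin{equation}
L_j:=\ker\bigl(H^1(\Q_\ell,W_j)\to H^1(\Q_\ell,A^d)\bigr)
\end{equation}
be the image of the Kummer map. These subgroups are the local conditions that define $\Sel_{\pp^j}(A^d)$. They have three standard properties.
\begin{enumerate}[(K1)]
\item Reduction maps $L_{j+1}$ onto $L_j$.
\item The preimage of $L_{j+1}$ under $\varpi^j\colon H^1(\Q_\ell,W_1)\to H^1(\Q_\ell,W_{j+1})$ is $L_1$.
\item The cup product of any two classes in $L_j$ is zero.
\end{enumerate}
The first two follow from the definition. For the third, lift both classes to Kummer classes with values in $T\otimes\chi$. Their product lies in the torsion-free group $H^2(\Q_\ell,\OO(1))=\OO$. It vanishes by Tate duality, because a polarization of $A$ induces a non-zero multiple of the determinant pairing.

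Our identification of $T$ with $T_pE\otimes\OO$ gives an equivariant map $\psi\colon E[p^n]\to A[\pp^n]$. The next lemma is the usual local input to the visibility method.

\begin{lemma}\label{lem:local}
Let $d\in\Q_\ell^\times$.
\begin{enumerate}[$(a)$]
\item If $\ell\nmid m$, then $\psi$ sends the Kummer class of every point of $E^d(\Q_\ell)$ into $L_n$.
\item If $\ell=v$ divides $m$, and $\chi$ is unramified with $\chi(\Frob_v)=-\eta_v$, then $H^1(\Q_v,W_j)=0$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $(a)$ we must show that a class of $p$-power order in $H^1(\Q_\ell,A^d)$ is zero. We may check this over the compositum $F$ of $\Q_\ell(\sqrt d)$ and the unramified quadratic extension, since $[F:\Q_\ell]$ divides $4$. The twist is trivial over $F$, and the ramification index of $F$ is at most $2<p-1$.

Suppose that $\ell\nmid N$. Then $E$ and $A$ extend to abelian schemes $\mathcal E$ and $\mathcal A$ over $\OO_F$, and $\psi$ extends to a map $\mathcal E[p^n]\to\mathcal A[p^n]$. This is clear for $\ell\neq p$, and is Raynaud's theorem \cite{Ray} for $\ell=p$. A Kummer class comes from the flat cohomology group $H^1(\OO_F,\mathcal E[p^n])$. Its image therefore comes from $H^1(\OO_F,\mathcal A)$, which is zero by Lang's theorem.

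Suppose that $\ell\mid N$. Both varieties have split toric reduction over $F$, so they have uniformizations $E=\mathbb G_m/q^\Z$ and $A=\mathbb T/\Lambda$ with $\mathbb T$ a split torus. The subgroup $\mu_{p^n}\subset E[p^n]$ is generated by elements $(\sigma-1)e$ with $\sigma\in G_F$ and $e\in E[p^n]$. For $\ell\neq p$ this holds because $p\nmid\ord_F(q)$, by (H2). For $\ell=p$ it holds because $\mu_p\not\subset F$. Since $G_F$ acts trivially on $A[p^n]/\mathbb T[p^n]=\Lambda/p^n\Lambda$, we get $\psi(\mu_{p^n})\subset\mathbb T[p^n]$. Every point of $E(F)$ comes from $F^\times$, so its Kummer class comes from $H^1(F,\mu_{p^n})$. Its image therefore comes from $H^1(F,\mathbb T)=0$.

In case $(b)$, Frobenius acts on $W_1$ with eigenvalues $-1$ and $-v$. Neither is $1$ or $v$ modulo $p$, so $H^i(\Q_v,W_1)=0$ for all $i$. The claim follows by induction on $j$.
\end{proof}

\section{The Heisenberg Cover}\label{sec:curve}

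Everything in this section depends only on $E$ and $p$.

\subsection{Mestre's Curve}
Write $E$ as $y^2=h(x)=x^3+ax+b$. We have $ab\neq0$, because $j(E)$ is not an integer. Following \cite{Me}, put
\begin{equation}\label{eq:mestre}
r(u)=-\frac ba\cdot\frac{u^4+u^2+1}{u^2(u^2+1)},\qquad d(u)=h(r(u)).
\end{equation}
The identity $h(u^2x)-u^6h(x)=a(u^2-u^6)x+b(1-u^6)$ shows that $h(u^2r(u))=u^6d(u)$. Hence the smooth projective curve $C\colon y^2=d(u)$ has two maps to $E$,
\begin{equation}
\phi_1(u,y)=(r(u),y),\qquad\phi_2(u,y)=(u^2r(u),u^3y).
\end{equation}
Both have degree $4$, and both are negated by the involution $\iota(u,y)=(u,-y)$.

The function $d$ has a triple pole at $u=\sqrt{-1}$. So $C$ is geometrically connected, and it has a point $P_0$ over $\Q(\sqrt{-1})$ with $\phi_1(P_0)=O$. The cover $C\to\mathbb P^1$ has at most $14$ branch points, since $d$ has degree $12$ and its only poles of odd order are $\pm\sqrt{-1}$. Let $\UU$ be the affine line with the zeros and poles of $d$ removed.

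\begin{lemma}\label{lem:surj}
Let $J$ be the Jacobian of $C$. Then $(\phi_{1*},\phi_{2*})\colon J[p]\to M\oplus M$ is surjective. In particular, $C$ has genus at least $2$.
\end{lemma}

\begin{proof}
The automorphism $(u,y)\mapsto(-u,y)$ fixes $\phi_1$ and negates $\phi_2$. Hence $\phi_{1*}\phi_2^*=\phi_{2*}\phi_1^*=0$. The composite $E^2\to J\to E^2$ is therefore multiplication by $4$, which is invertible on $p$-torsion.
\end{proof}

\subsection{Trivializing a Cup Product}
Let $\Omega$ be the maximal extension of $\Qbar(C)$ that is unramified over $C$. We consider the groups
\begin{equation}
\Pi=\Gal(\Omega/\Q(u))\ \supset\ \Pg=\Gal(\Omega/\Qbar(u))\ \supset\ \pi_1=\Gal(\Omega/\Qbar(C)).
\end{equation}
Thus $\Pi/\Pg=G_\Q$, and $\pi_1$ is the geometric fundamental group of $C$. Let $\varepsilon\colon\Pi\to\{\pm1\}$ be the character of $\Q(C)/\Q(u)$.

Regard $\phi_i$ as a point of $E(\Omega)$, and choose compatible $p^j$-division points $\phi_i^{(j)}\in E(\Omega)$. Then
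\begin{equation}
x_i(\sigma)=\bigl(\varepsilon(\sigma)\,\sigma\phi_i^{(j)}-\phi_i^{(j)}\bigr)_{j\geq1}
\end{equation}
is a cocycle on $\Pi$ with values in $T_pE\otimes\varepsilon$. Let $\xi_i$ be its reduction modulo $p$. Since $\varepsilon^2=1$, the formula $(\xi_1\cup\xi_2)(\sigma,\tau)=\xi_1(\sigma)\cdot\sigma\xi_2(\tau)$ defines a $2$-cocycle with values in $S$, on which $\Pi$ acts through $G_\Q$.

\begin{proposition}\label{prop:kappa}
There is a cochain $\kappa\colon\Pi\to S$ with $\partial\kappa=\xi_1\cup\xi_2$.
\end{proposition}

\begin{proof}
The subgroup $\pi_1$ has index $2$ in $\Pg$, and $\iota$ acts as $-1$ on $H^1(\pi_1,\F_p)$. Hence $H^1(\Pg,S)=0$. The Hochschild--Serre spectral sequence then gives an exact sequence
\[
0\to H^2(G_\Q,S)\to H^2(\Pi,S)\to H^2(\Pg,S)^{G_\Q}.
\]
The group $H^2(\Pg,S)$ embeds in $H^2(C_{\Qbar},S)=S(-1)\cong\ad$, which has no invariants. So the class of $\xi_1\cup\xi_2$ is inflated from a class $c\in H^2(G_\Q,S)$.

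The point $P_0$ gives a lift of $G_{\Q(\sqrt{-1})}$ to $\Pi$. Along this lift, $\xi_1$ pulls back to the Kummer class of $\phi_1(P_0)=O$, which is zero. So $c$ dies in a quadratic extension. As $p$ is odd, $c=0$.
\end{proof}

Fix such a $\kappa$. Let $\{\pm1\}\times\GL(M)$ act on $M$ with the first factor acting by scalars, and give $S$ the induced action. Let $\HH$ be the finite group of tuples $(e_1,e_2,s,\gamma)$, where $e_i\in M$, $s\in S$ and $\gamma\in\{\pm1\}\times\GL(M)$, with the law
\[
(e_1,e_2,s,\gamma)(e_1',e_2',s',\gamma')=(e_1+\gamma e_1',\ e_2+\gamma e_2',\ s+\gamma s'-e_1\cdot\gamma e_2',\ \gamma\gamma').
\]
Write $\bar\rho_E$ for the action on $M$. Proposition \ref{prop:kappa} says that
\begin{equation}
\theta=(\xi_1,\xi_2,\kappa,(\varepsilon,\bar\rho_E))\colon\Pi\to\HH
\end{equation}
is a homomorphism. We identify $S$ with the normal subgroup $\{(0,0,s,1)\}$ of $\HH$.

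\begin{lemma}\label{lem:center}
We have $S\subset\theta(\pi_1)$.
\end{lemma}

\begin{proof}
For $\sigma,\tau\in\pi_1$, the commutator of $\theta(\sigma)$ and $\theta(\tau)$ is the element $\xi_1(\tau)\cdot\xi_2(\sigma)-\xi_1(\sigma)\cdot\xi_2(\tau)$ of $S$. The restriction of $(\xi_1,\xi_2)$ to $\pi_1$ is the composite of the surjection $\pi_1\to J[p]$ with the map of Lemma \ref{lem:surj}. So every product $e\cdot e'$ occurs, and these products span $S$.
\end{proof}

\subsection{Specialization}\label{sec:spec}
Let $F$ be $\Q$ or $\Q_\ell$. A point $t\in\UU(F)$ gives a lift $s_t\colon G_F\to\Pi$ of the map $G_F\to G_\Q$, which is well defined up to conjugation by $\Pg$. The character $\chi_t=\varepsilon\circ s_t$ cuts out $F(\sqrt{d(t)})$, and $x_i\circ s_t$ is a Kummer cocycle for the point of $E^{d(t)}(F)$ given by $\phi_i$.

\begin{lemma}\label{lem:Sigma}
There is a finite set $\Sigma$ of primes, containing those that divide $2Np$, such that the following hold for every prime $\ell\notin\Sigma$.
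\begin{enumerate}[$(a)$]
\item For every $t\in\UU(\Q_\ell)$, the map $\theta\circ s_t$ is unramified over $\Q_\ell(\sqrt{d(t)})$.
\item Let $\sigma\in\Pi$ lift a Frobenius element $\Frob_\ell\in G_\ell$. Then there is a point $t\in\UU(\Q_\ell)$, and a choice of $s_t$, such that $\theta\circ s_t$ is unramified and sends $\Frob_\ell$ to $\theta(\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel of $\theta$ defines a finite \'etale cover of $C$. After we invert finitely many primes, $C$ has a smooth proper model and the cover extends to a finite \'etale cover of that model. A point of $C$ above $t$ extends to an integral point by properness. This proves $(a)$.

Part $(b)$ is the Chebotarev density theorem for function fields. The kernel of $\theta$ defines a Galois cover of $\UU$. For all but finitely many $\ell$ it has good reduction, with the same geometric monodromy group. Twist a geometric component of the reduction by $\theta(\sigma)$. This gives a geometrically connected curve over $\F_\ell$ whose genus and number of punctures do not depend on $\ell$. By Weil's bound it has a rational point once $\ell$ is large. We take for $t$ any lift to $\Z_\ell$ of the image of that point in $\UU(\F_\ell)$.
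\end{proof}

This is the set $\Sigma$ of Theorem \ref{thm:main}.

\section{Proof of Theorem \ref{thm:main}: A Reciprocity Law}\label{sec:proof}

Let $m$, $f$, $\pp$ and $n$ be as in the theorem. We extend scalars from $\F_p$ to $\F$ without comment.

\subsection{Local Invariants}
Let $\Pi$ act on $T/\varpi^{n+1}$ through $\varepsilon\otimes\rho$. We regard $x_1$ as a cochain with values in this module. It is a cocycle for $\varepsilon\otimes\rho_E$, so \eqref{eq:delta} gives
\begin{equation}\label{eq:dx}
\partial x_1=\varpi^n\,(\delta\cup\xi_1).
\end{equation}
In particular, $x_1$ is a cocycle modulo $\varpi^n$, and so
\[
\widetilde\Pi=\bigl\{(w,\sigma)\in(T/\varpi^{n+1})\rtimes\Pi\ :\ w\equiv x_1(\sigma)\pmod{\varpi^n}\bigr\}
\]
is a group. Define a cochain $\nu$ on $\widetilde\Pi$, with values in $(T/\varpi)\otimes\varepsilon$, by
\[
\varpi^n\nu(w,\sigma)=x_1(\sigma)-w.
\]
Since $(w,\sigma)\mapsto w$ is a cocycle, \eqref{eq:dx} gives $\partial\nu=\delta\cup\xi_1$. Using the pairing \eqref{eq:pair}, we also have $\partial(\delta\cup\kappa)=-\delta\cup\xi_1\cup\xi_2$. Hence
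\begin{equation}
z=\nu\cup\xi_2+\delta\cup\kappa
\end{equation}
is a $2$-cocycle on $\widetilde\Pi$ with values in $\F(1)$.

We say that $t\in\UU(\Q_\ell)$ is \emph{allowed} if $\ell\nmid m$, or if $\ell\mid m$ and $\chi_t$ is unramified with $\chi_t(\Frob_\ell)=-\eta_\ell$. This is an open condition. For allowed $t$, Lemma \ref{lem:local} shows that
\begin{equation}\label{eq:inL}
[x_i\circ s_t\bmod\varpi^n]\in L_n\qquad(i=1,2).
\end{equation}
By (K1), there is then a cocycle $y_\ell\colon G_\ell\to W_{n+1}$ whose class lies in $L_{n+1}$ and which reduces to $x_1\circ s_t$ modulo $\varpi^n$. The pair $(y_\ell,s_t)$ is a homomorphism $G_\ell\to\widetilde\Pi$. We define
\begin{equation}
\lambda_\ell(t)=\inv_\ell\bigl((y_\ell,s_t)^*z\bigr)\in\F.
\end{equation}

\begin{lemma}\label{lem:lambda}
The element $\lambda_\ell(t)$ does not depend on the choices of $y_\ell$ and $s_t$. It is a locally constant function of the allowed point $t$, and it is zero if $\ell\notin\Sigma$ and $\ell\nmid m$.
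\end{lemma}

\begin{proof}
Two choices of $y_\ell$ differ by $\varpi^n\beta$, where $\beta$ is a cocycle with values in $W_1$. Its class lies in $L_1$ by (K2). The pullback of $z$ changes by $\pm\beta\cup(\xi_2\circ s_t)$, whose class is zero by \eqref{eq:inL} and (K3).

Next let $\gamma\in\Pg$, and lift it to $\widetilde\Pi$. Conjugating $(y_\ell,s_t)$ by this lift replaces $s_t$ by $\gamma s_t\gamma^{-1}$, and replaces $y_\ell$ by $\varepsilon(\gamma)y_\ell$ plus a coboundary. Inner automorphisms act trivially on cohomology, and $\gamma$ acts trivially on $\F(1)$. So $\lambda_\ell(t)$ is unchanged.

The maps $\theta$ and $x_1\bmod\varpi^{n+1}$ factor through $\Pi/V$, for some open subgroup $V$ of $\Pg$ that is normal in $\Pi$. By Krasner's lemma, the $\Pg$-conjugacy class of $s_t\bmod V$ is locally constant in $t$. Hence so is $\lambda_\ell(t)$.

Finally, suppose that $\ell\notin\Sigma$ and $\ell\nmid m$, and put $F=\Q_\ell(\sqrt{d(t)})$. The Kummer cocycles $x_1\circ s_t$ and $y_\ell$ are unramified over $F$, because $\ell\neq p$ and both $E$ and $A$ have good reduction. The same holds for $\theta\circ s_t$ by Lemma \ref{lem:Sigma}$(a)$, and for $\delta$. So on $G_F$ the pullback of $z$ is inflated from $\widehat\Z$, and its class is zero. Since $[F:\Q_\ell]\leq2$, it follows that $\lambda_\ell(t)=0$.
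\end{proof}

\subsection{The Global Sum}
Let $t\in\UU(\Q)$ be allowed at every prime dividing $m$. By Lemma \ref{lem:lambda} we may define
\begin{equation}\label{eq:sum}
\lambda(t)=\sum_\ell\lambda_\ell(t)=\sum_{\ell\in\Sigma}\lambda_\ell(t)+\sum_{v\mid m}\lambda_v(t).
\end{equation}
This sum is modeled on the cochain formula for the Cassels--Tate pairing. We prove directly the one property of it that we need.

\begin{proposition}\label{prop:global}
If $\lambda(t)\neq0$, then \eqref{eq:summand} holds for $d=d(t)$, and $E^d(\Q)$ is infinite.
\end{proposition}

\begin{proof}
We pull all cochains back along $s_t\colon G_\Q\to\Pi$ and keep their names. By \eqref{eq:inL}, the class of $x_2\bmod\varpi^n$ lies in $\Sel_{\pp^n}(A^d)$. It lifts the class of $\xi_2$.

We claim that $\xi_2$ does not lift to $\Sel_{\pp^{n+1}}(A^d)$. Suppose that it does. After adjusting by a coboundary, we have a cocycle $y\colon G_\Q\to W_{n+1}$ that reduces to $\xi_2$ and lies in $L_{n+1}$ at every prime. Consider the cochain
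\[
Z=x_1\cup y+\varpi^n(\delta\cup\kappa)
\]
with values in $(\OO/\varpi^{n+1})(1)$. By \eqref{eq:dx} and Proposition \ref{prop:kappa}, it is a cocycle. On $G_\ell$ we have $x_1=y_\ell+\varpi^n(y_\ell,s_t)^*\nu$, and therefore
\[
Z|_{G_\ell}=y_\ell\cup y+\varpi^n\,(y_\ell,s_t)^*z .
\]
The first term has invariant zero by (K3), so $\inv_\ell(Z)=\varpi^n\lambda_\ell(t)$. The local invariants of a global class sum to zero. Hence $\lambda(t)=0$, a contradiction. This proves the claim.

Put $B=\Sel_{\pp^\infty}(A^d)$. Since $W_1$ is irreducible, we have $\Sel_{\pp^j}(A^d)=B[\varpi^j]$, and reduction from $W_j$ to $W_1$ corresponds to multiplication by $\varpi^{j-1}$. We have shown that the element $\xi_2$ of $B[\varpi]$ lies in $\varpi^{n-1}B$ but not in $\varpi^nB$. The module $B$ is the direct sum of a divisible module and finitely many finite cyclic modules, so one of the cyclic summands is $\OO/\varpi^n$.

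The group $\Sha(A^d)[\pp^\infty]$ is the quotient of $B$ by a divisible submodule, so it has the same finite cyclic summands. Finally, $T\otimes\chi$ carries a perfect alternating pairing with values in $\OO(1)$. By Flach's form of the Cassels--Tate theorem \cite{Fl90}, the quotient of $B$ by its maximal divisible submodule then carries a non-degenerate skew-symmetric $\OO$-bilinear pairing. Since $p$ is odd, its cyclic summands occur in pairs. This gives \eqref{eq:summand}.

The claim also shows that the class of $\xi_2$ is non-zero. It is the Kummer class of a point of $E^d(\Q)$, and this group has no $p$-torsion. So the point has infinite order.
\end{proof}

\subsection{Varying One Local Invariant}
By Lemma \ref{lem:ram}, we may fix a prime $v\mid m$ at which $\delta$ is ramified.

\begin{proposition}\label{prop:vary}
There are allowed points at every prime dividing $m$. The function $\lambda_v$ is not constant on the allowed points of $\UU(\Q_v)$.
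\end{proposition}

\begin{proof}
Let $\ell\mid m$. The character $\varepsilon$ is non-trivial on $\Pg$, so $\Frob_\ell$ has a lift $\sigma\in\Pi$ with $\varepsilon(\sigma)=-\eta_\ell$. Since $\ell\notin\Sigma$, Lemma \ref{lem:Sigma}$(b)$ applies to $\sigma$ and gives an allowed point $t$.

Now take $\ell=v$. Under local duality, the unramified subgroups of $H^1(\Q_v,\ad\otimes\F)$ and $H^1(\Q_v,S\otimes\F)$ are exact annihilators of each other. The second of these subgroups is spanned by the unramified classes with values in $S$. As $\delta$ is ramified, there is therefore an unramified cocycle $\beta\colon G_v\to S$ with
\[
\inv_v(\delta\cup\beta)\neq0.
\]
By Lemma \ref{lem:center}, we can choose $\tau\in\pi_1$ with $\theta(\tau)=\beta(\Frob_v)\in S$. Applying Lemma \ref{lem:Sigma}$(b)$ to $\tau\sigma$ gives a second allowed point $t'$.

The unramified homomorphisms $\theta\circ s_t$ and $\theta\circ s_{t'}$ agree modulo $S$. So $\varepsilon$, $\xi_1$ and $\xi_2$ have the same pullbacks at $t$ and at $t'$. It follows that $\kappa\circ s_{t'}-\kappa\circ s_t$ is an unramified cocycle. Its value at $\Frob_v$ is $\beta(\Frob_v)$, so it equals $\beta$.

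The two pullbacks of $\nu$ have the same coboundary $\delta\cup\xi_1$. They therefore differ by a cocycle with values in $W_1$, and this is a coboundary by Lemma \ref{lem:local}$(b)$. We conclude that
\[
\lambda_v(t')-\lambda_v(t)=\inv_v(\delta\cup\beta)\neq0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For each prime $\ell\neq v$ that lies in $\Sigma$ or divides $m$, choose a non-empty open set $D_\ell\subset\UU(\Q_\ell)$ of allowed points on which $\lambda_\ell$ is constant. By Proposition \ref{prop:vary}, we can then choose such a set $D_v$ so that the sum of all these constants is non-zero. By \eqref{eq:sum} and Proposition \ref{prop:global}, the conclusion \eqref{eq:summand} holds for $d=d(t)$ whenever $t\in\Q$ lies in every $D_\ell$.

There are infinitely many such $t$, by weak approximation. Since $C$ has genus at least $2$, Faltings' theorem shows that they give infinitely many square classes $d(t)$.

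For the count, let $\Phi$ be an integral binary form without repeated factors, of even degree $w$, such that $\Phi(t_1,t_2)$ equals $d(t_1/t_2)$ up to a square. Its zeros are the branch points of $C$, so $6\leq w\leq14$. The conditions $t_1/t_2\in D_\ell$ hold for all integer pairs $(t_1,t_2)$ in a suitable congruence class. By a theorem of Stewart and Top \cite[Theorem 2]{ST}, the values of $\Phi$ on any congruence class have $\gg X^{2/w}/(\log X)^2$ distinct square-free parts of absolute value at most $X$. This completes the proof.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Congruences of Prescribed Depth}
To deduce Theorem \ref{thm:all} we need a newform with $\OO=\Z_p$ and depth exactly $k$. We find it by the method of auxiliary primes, due to Ramakrishna \cite{Ra} and Khare and Ramakrishna \cite{KR}.

\begin{lemma}\label{lem:depth}
Suppose that $p\nmid N$, and let $k\geq1$. There is a product $m$ of one or two admissible primes outside $\Sigma$, and a pair $(f,\pp)$ of level $Nm$, with $\OO=\Z_p$ and depth $k$.
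\end{lemma}

\begin{proof}
At an admissible prime $v$, consider the deformations of $M|_{G_v}$ of the form $\eta_v\otimes\left(\begin{smallmatrix}\omega&*\\0&1\end{smallmatrix}\right)$. Here $\omega$ is the cyclotomic character, and $\eta_v$ is viewed as an unramified character. This is a deformation condition \cite{Ra}. As a $G_v$-module we have $\ad=\F_p(1)\oplus\F_p\oplus\F_p(-1)$, and the tangent space of the condition is the line $\mathcal N_v=H^1(\Q_v,\F_p(1))$. This line is complementary to the unramified line in $H^1(\Q_v,\ad)$. It therefore pairs perfectly with the unramified line in $H^1(\Q_v,S)$.

Let $R_m$ be the universal ring over $\Z_p$ for deformations that satisfy this condition at the primes dividing $m$, and the minimal conditions elsewhere. Let $H_m\subset H^1(\Q,\ad)$ be its tangent space. Proposition \ref{prop:RT} gives $H_1=0$. By (H1) and Serre's lifting lemma \cite[IV.3.4]{Se}, the Galois action on $T_pE$ has image $\GL_2(\Z_p)$.

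Choose $v_1\notin\Sigma$ whose Frobenius acts on $E[p^{k+1}]$ as $\diag(2,1+p^k)$. This prime is admissible with $\eta_{v_1}=1$, and
\begin{equation}\label{eq:exact}
\ord_p\bigl(v_1+1-a_{v_1}(E)\bigr)=k.
\end{equation}
If $H_{v_1}=0$, we put $m=v_1$.

Otherwise, since $H_1=0$, the space $H_{v_1}$ is spanned by a single class $\alpha$, which is ramified at $v_1$. Wiles' formula \cite[Section 2.3]{DDT} compares the dimension of $H_{v_1}$ with that of its dual Selmer group. The local terms are $1$ at $p$, $-1$ at the real place, and $0$ elsewhere. So the dual Selmer group contains a non-zero class $\beta\in H^1(\Q,S)$.

Let $F=\Q(E[p^k])$. The restriction of $\alpha$ to $G_F$ is non-zero, because $\alpha$ is ramified at $v_1$. The restriction of $\beta$ is also non-zero: the scalar $2$ acts on $S$ as $4\neq1$, so $H^1(\Gal(F/\Q),S)=0$. By irreducibility, these restrictions are surjective homomorphisms onto $\ad$ and $S$.

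Fix $\sigma\in G_\Q$ acting on $E[p^k]$ as $\diag(2,1)$. For $\tau\in G_F$, consider the conditions
\[
\alpha(\tau\sigma)\in(\sigma-1)\ad,\qquad\beta(\tau\sigma)\in(\sigma-1)S.
\]
Each defines a coset of a subgroup of index $p$ in $G_F$, so some $\tau$ satisfies neither. By the Chebotarev density theorem, there is a prime $v_2\notin\Sigma\cup\{v_1\}$ whose Frobenius acts on $E[p^k]$ as $\diag(2,1)$, and at which $\alpha$ and $\beta$ have non-zero unramified localizations. Put $m=v_1v_2$.

Let $\gamma\in H_m$. Its local pairing with $\beta$ vanishes away from $v_2$, and hence also at $v_2$ by reciprocity. Since $\gamma|_{G_{v_2}}$ lies in $\mathcal N_{v_2}$, it must be zero. Then $\gamma$ lies in $H_{v_1}=\F_p\alpha$, and $\alpha$ is non-zero at $v_2$. So $\gamma=0$.

In both cases $H_m=0$, so $R_m$ is a quotient of $\Z_p$. Proposition \ref{prop:raise} gives a pair $(f,\pp)$ of level $Nm$, and its Galois representation gives a map $R_m\to\OO$. Hence $R_m=\Z_p$. The traces of $\rho$ then lie in $\Z_p$, so $\OO=\Z_p$.

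By our choice of Frobenius elements, $E[p^k]$ is also a deformation of the type classified by $R_m$. So the depth is at least $k$. Finally, $\rho$ has trace $v_1+1$ on a Frobenius element at $v_1$. By \eqref{eq:exact} and the Chebotarev density theorem, the depth is exactly $k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:all}}
Take $E$ of conductor $14$ if $p\neq7$, and of conductor $19$ if $p=7$. Then (H1)--(H3) hold and $p\nmid N$. Let $(f,\pp)$ be given by Lemma \ref{lem:depth}, and put $A=A_f$.

The level is square-free, so $A$ is semistable. By Ribet's theorem \cite{Ri75}, all its geometric endomorphisms are defined over $\Q$, and so $A$ is geometrically simple. The image of $G_\Q$ in $\GL(T_\pp A)=\GL_2(\Z_p)$ has surjective determinant and surjects onto $\GL_2(\F_p)$. Serre's lifting lemma gives $(a)$. Part $(b)$ is Theorem \ref{thm:main} with $n=k$.\qed

\subsection{Proof of Corollary \ref{cor:Th}}
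The three curves of conductor $19$ are related by $3$-isogenies. We may therefore work with $y^2+y=x^3+x^2-9x-15$, and use the set $\Sigma$ of this curve for all three. It has $c_4=448$ and $c_6=10088$. With $a=-27c_4$ and $b=-54c_6$ we get
\[
-\frac ba=-\frac{1261}{28}.
\]
This number is negative, and it is a non-square unit in $\Q_{19}$.

By \eqref{eq:mestre}, if $t\neq0$ is close enough to $0$ in $\mathbb R$ or in $\Q_{19}$, then $d(t)$ lies in the local square class of $-b/a$. In the proof of Theorem \ref{thm:main} we are free to choose $D_{19}$ inside such a neighborhood. Weak approximation lets us impose the real condition as well. By Faltings' theorem, we obtain infinitely many fundamental discriminants $d<0$ with $\left(\frac d{19}\right)=-1$ to which Proposition \ref{prop:global} applies. For each of them $\Sha(A_f^d)[\pp]\neq0$, and $E^d(\Q)$ is infinite.

Khaqan \cite[Theorem 1.1]{Kh} shows that for a fundamental discriminant $d<0$ with $\left(\frac d{19}\right)=-1$, the group $E^d(\Q)$ is finite unless $19\mid c(d)$. Hence $c(d)\equiv0\pmod{19}$.\qed

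\end{document}
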